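\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]

\newcommand{\ba}{\backslash}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Nearly Binary Matroids]{On the excluded minors for nearly binary matroids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Oxley and Taylor determined the excluded minors for the matroids in which every element has a binary deletion or a binary contraction. They did the same for the class formed by the binary matroids and their circuit-hyperplane relaxations. We give a short, elementary proof of both theorems. Apart from basic matroid theory, it uses only Tutte's characterization of binary matroids.
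\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Tutte \cite{tutte} proved that a matroid is binary if and only if it has no $U_{2,4}$-minor. A natural enlargement of the class of binary matroids is the class $\cZ$ of matroids $M$ having no element $e$ for which $M\ba e$ and $M/e$ are both non-binary. These are the $U_{2,4}$-fragile matroids. Oxley \cite{list} described their structure, and Oxley and Taylor \cite{OT} used this description to find the excluded minors for $\cZ$. The purpose of this paper is to derive those excluded minors directly from Tutte's theorem. For undefined terms, see \cite{book}.

Adding a circuit-hyperplane $H$ of a matroid $N$ to the set of bases of $N$ produces the set of bases of a new matroid. This operation is called \textit{relaxing} $H$. We write $\cR$ for the class consisting of the binary matroids and the matroids obtained from them by one such relaxation. We write $\cD$ for the set of matroids that arise from a connected binary matroid by relaxing both of two complementary circuit-hyperplanes.

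Four simple rank-three matroids on six elements will be needed. None has a four-point line, and they are distinguished by their triangles: $U_{3,6}$ has none, $P_6$ has one, $Q_6$ has two that meet, and $R_6$ has two that are disjoint. Each is self-dual. We also need the loopless rank-two matroid $K$ whose parallel classes have sizes $1$, $2$, $2$, and $2$. The following are the main theorem of \cite{OT} and its companion.

\begin{theorem}
\label{nb}
A matroid is an excluded minor for $\cZ$ if and only if it belongs to $\cD$ or is isomorphic to one of $Q_6$, $P_6$, $U_{3,6}$, $R_6$, $U_{2,4}\oplus U_{1,1}$, and $U_{2,4}\oplus U_{0,1}$.
\end{theorem}

\begin{theorem}
\label{nb2}
A matroid is an excluded minor for $\cR$ if and only if it belongs to $\cD$ or is isomorphic to one of $U_{2,5}$, $U_{3,5}$, $K$, $K^*$, $R_6$, $U_{2,4}\oplus U_{1,1}$, and $U_{2,4}\oplus U_{0,1}$.
\end{theorem}

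The proof in \cite{OT}, which is the only earlier one we know, treats the disconnected, the connected, and the $3$-connected excluded minors in turn. Besides the structure theorem of \cite{list}, it uses Seymour's Splitter Theorem, the tree decomposition of Cunningham and Edmonds, three roundedness theorems, and results on the unavoidable minors of $3$-connected matroids. None of these is used here.

Our argument rests on one observation, Lemma~\ref{key}. Each $U_{2,4}$-minor of a matroid $M$ accounts for six bases of $M$. If $M$ has none of the seven small matroids in Theorem~\ref{nb2} as a minor, then one of these six bases is a relaxed circuit-hyperplane. Undoing that relaxation destroys the $U_{2,4}$-minor. In an excluded minor, one such step is not enough to reach a binary matroid, so there is a second relaxed circuit-hyperplane, and minimality forces the two to be complementary. Section~\ref{prelim} collects the facts we need about relaxation and about the listed matroids, and Section~\ref{main} proves the two theorems.

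Several ingredients have appeared before. Free bases and tightening are standard; see \cite[Section 1.5, Exercise 14]{book} and, for the terminology, \cite{CG}. Viewing a $U_{2,4}$-minor as an octahedron of bases goes back to Maurer's work on basis graphs \cite{maurer}, and Mayhew \cite{mayhew} used basis graphs to study the matroids whose components lie in $\cR$. The idea of reaching $\cD$ by forcing two relaxed sets to be complementary occurs in \cite[Lemma 3.7]{OT}. Lemmas~\ref{closed}, \ref{D}, and \ref{small} are also known \cite{kahn, OT}. We prove them to keep the paper self-contained.

\section{Preliminaries}
\label{prelim}

This section describes how to undo a relaxation and then establishes the easy halves of the two theorems. Throughout, $E$ is the ground set of $M$, and $\cD$ and the two lists above are taken up to isomorphism.

Suppose $\emptyset\neq B\subsetneq E$. The \textit{neighbors} of $B$ are the sets $(B-b)\cup e$ with $b\in B$ and $e\in E-B$. Such a set $B$ is a \textit{free basis} of $M$ if $B$ and all of its neighbors are bases. Equivalently, $B$ is a basis and $B\cup e$ is a circuit for all $e$ in $E-B$. The following properties of a free basis $B$ are immediate, and we use them without comment.
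\begin{enumerate}
\item[(a)] $E-B$ is a free basis of $M^*$.
\item[(b)] If $C\subsetneq B$ and $D\subsetneq E-B$, then $B-C$ is a free basis of $M/C\ba D$.
\item[(c)] $M$ has no loops and, if $r(M)\geq 2$, no element of $B$ is in a parallel pair.
\end{enumerate}

A set of size $r(M)$ that is non-empty and different from $E$ is a circuit-hyperplane exactly when it is not a basis but all of its neighbors are. Thus relaxation turns a circuit-hyperplane into a free basis. The next lemma gives the reverse operation, which is called \textit{tightening}.

\begin{lemma}
\label{tight}
If $B$ is a free basis of $M$, then the other bases of $M$ are the bases of a matroid in which $B$ is a circuit-hyperplane.
\end{lemma}

\begin{proof}
Only the exchange axiom needs checking. Let $B_1$ and $B_2$ be bases other than $B$, and take $x\in B_1-B_2$. For some $y$ in $B_2-B_1$, the set $(B_1-x)\cup y$ is a basis of $M$. If this basis is $B$, choose $z\in B_2-B$. Then $z\notin B_1$ because $B_1\subseteq B\cup x$. Moreover, $(B_1-x)\cup z$ is a neighbor of $B$, so it is a basis other than $B$.
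\end{proof}

Hence $M\in\cR$ if and only if $M$ is binary or has a free basis whose tightening gives a binary matroid.

\begin{lemma}
\label{closed}
Both $\cZ$ and $\cR$ are minor-closed and dual-closed, and $\cR\subseteq\cZ$.
\end{lemma}

\begin{proof}
The class $\cZ$ inherits both closure properties from the binary matroids. Suppose that tightening $B$ in $M$ gives a binary matroid $N$. Then tightening $E-B$ in $M^*$ gives $N^*$, so $\cR$ is dual-closed. If $e\notin B$, then $M/e=N/e$. If $e\in B$, then either $M/e$ has rank zero, or tightening $B-e$ in $M/e$ gives $N/e$. Thus $M/e$ is always in $\cR$, and it is binary when $e\notin B$. Dually, $M\ba e$ is always in $\cR$, and it is binary when $e\in B$.
\end{proof}

\begin{lemma}
\label{two}
If $M$ has complementary free bases $X$ and $Y$, and $r(M)\geq 3$, then $M\notin\cZ$.
\end{lemma}

\begin{proof}
Take $e\in X$ and distinct elements $y$ and $z$ of $Y$. Both $(X-e)\cup y$ and $(X-e)\cup z$ are circuits of $M/e$. If $M/e$ were binary, their symmetric difference $\{y,z\}$ would be dependent in $M/e$. But $\{e,y,z\}$ is a proper subset of the circuit $Y\cup e$ of $M$. Hence $M/e$ is non-binary. As $X$ and $Y$ are also complementary free bases of $M^*$, the matroid $M\ba e$ is non-binary too.
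\end{proof}

\begin{lemma}
\label{D}
Every member of $\cD$ has rank and corank at least three and is an excluded minor for both $\cZ$ and $\cR$.
\end{lemma}

\begin{proof}
Let $M$ arise from a connected binary matroid $N$ of rank $k$ by relaxing the complementary circuit-hyperplanes $X$ and $Y$. Then $|X|=|Y|=k$. Since $N$ is connected, $k<r_N(X)+r_N(Y)=2k-2$, so $k\geq 3$. By Lemma~\ref{two}, $M\notin\cZ$. For $e\in X$, tightening $X-e$ in $M/e$ gives $N/e$, while tightening $Y$ in $M\ba e$ gives $N\ba e$. The case $e\in Y$ is symmetric, so every proper minor of $M$ is in $\cR$. As $\cR\subseteq\cZ$, the lemma follows.
\end{proof}

\begin{lemma}
\label{small}
No matroid listed in Theorem~\ref{nb} is in $\cZ$, and none listed in Theorem~\ref{nb2} is in $\cR$. Moreover, no member of either list is a proper minor of a member of the same list.
\end{lemma}

\begin{proof}
Lemma~\ref{D} gives the first assertion for $\cD$. In each of the two direct sums, both deleting and contracting the loop or coloop leaves $U_{2,4}$. If $M$ is $Q_6$, $P_6$, $U_{3,6}$, or $R_6$, then $M$ has distinct elements $e$ and $f$ such that every triangle contains both or neither. Then $M/e\ba f\cong U_{2,4}\cong M\ba e/f$. Thus none of these six matroids is in $\cZ$, and so none is in $\cR$. Tightening a basis of $U_{2,5}$ leaves a four-point line, and $K$ has no free basis, by (c). Hence the non-binary matroids $U_{2,5}$ and $K$, and their duals, are not in $\cR$.

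By Lemma~\ref{D} and the first assertion, no member of $\cD$ has a proper minor in the same list. Every listed matroid has at least five elements and has rank and corank at least two. The rank-two minors of $K$ are loopless and have at most four points. So $K$ has no listed proper minor and, dually, neither does $K^*$. The four six-element matroids are simple and have no four-point line, so they have neither direct sum as a minor. Finally, every $R_6/e$ has a parallel pair and every $R_6\ba e$ has a triangle, so $R_6$ has no $U_{2,5}$- or $U_{3,5}$-minor.
\end{proof}

\section{Main Result}
\label{main}

In this section, we show that the two lists are complete. Let
\[
\cS=\{U_{2,4}\oplus U_{0,1},\ U_{2,4}\oplus U_{1,1},\ U_{2,5},\ U_{3,5},\ R_6\}.
\]
This set is closed under duality.

Let $(C,F,D)$ be a partition of $E$ in which $|F|=4$, while $C$ and $D$ may be empty. Suppose that $C\cup A$ is a basis of $M$ for each two-element subset $A$ of $F$. We call this set of six bases an \textit{octahedron} of $M$ and denote it by $O(C,F)$. The condition says precisely that $C$ is independent, $D$ is coindependent, and $M/C\ba D\cong U_{2,4}$. Every minor can be obtained by contracting an independent set and deleting a coindependent set. So, by Tutte's theorem, \textit{a matroid is binary if and only if it has no octahedron}. The complements of the members of $O(C,F)$ form the octahedron $O(D,F)$ of $M^*$. When a free basis is tightened, the octahedra that remain are those that do not contain it.

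Given $O(C,F)$ and $f\in F$, let $P(f)$ be the parallel class of $f$ in $M/C$, and let $S(f)$ be the series class of $f$ in $M|(C\cup F)$. Duality interchanges these two classes. We call a class \textit{trivial} if it has just one element. Replacing $f$ by another element of $P(f)$ gives another octahedron. This leaves the parallel classes unchanged, although it may alter the series classes.

\begin{lemma}
\label{local}
Let $O(C,F)$ be an octahedron of a matroid $M$ with no minor in $\cS$. Then
\begin{enumerate}
\item[(i)] the four sets $P(f)$ partition $D\cup F$, and the four sets $S(f)$ partition $C\cup F$;
\item[(ii)] $(C\cup F)-S(f)$ is a circuit of $M$ for each $f$ in $F$; and
\item[(iii)] if $P(f)$ is non-trivial, then $S(f)$ is trivial, so $(C\cup F)-f$ is a circuit of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rank-two matroid $M/C$ has the four points of $F$. It has no loop and no fifth point, since $U_{2,4}\oplus U_{0,1}$ and $U_{2,5}$ are excluded. This and its dual give (i). Each $S(f)$ is a hyperplane of the rank-two matroid $(M|(C\cup F))^*$, so (ii) holds.

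For (iii), suppose that $d\in P(f)-f$ and $c\in S(f)-f$. Let $M'$ be the rank-three matroid $M/(C-c)\ba(D-d)$. Then $M'/c$ is a copy of $U_{2,4}$ on $F$ with $d$ added in parallel to $f$. So $\{c,d,f\}$ is a line of $M'$, and the only possible parallel pair of $M'$ is $\{d,f\}$. The circuit in (ii) avoids $c$, so $F-f$ is a triangle of $M'$. The line it spans avoids $c$, since $F-f$ has rank two in $M'/c$. This line also avoids $d$ and $f$, as otherwise $M'$ has a $U_{2,4}\oplus U_{1,1}$-restriction. Thus $F-f$ and $\{c,d,f\}$ are disjoint lines. If $d$ and $f$ are parallel in $M'$, then $M'/f\cong U_{2,4}\oplus U_{0,1}$. If not, then $M'\cong R_6$. Each is a contradiction.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}
\label{key}
If $M$ has no minor in $\cS\cup\{K,K^*\}$, then every octahedron of $M$ contains a free basis of $M$.
\end{lemma}

\begin{proof}
We first show that the following holds for every octahedron $O(C,F)$ of $M$ and every labeling $F=\{f_1,f_2,f_3,f_4\}$.

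\begin{sublemma}
\label{pair}
If $P(f_3)$ and $P(f_4)$ are both non-trivial, or if $S(f_1)$ and $S(f_2)$ are both non-trivial, then $C\cup\{f_1,f_2\}$ is a free basis.
\end{sublemma}

By duality, it suffices to treat the first case. As $M$ has no $K$-minor, $P(f_1)$ and $P(f_2)$ are trivial. So an element $e$ outside $C\cup\{f_1,f_2\}$ lies in $P(f_3)$ or $P(f_4)$, say the former. Applying Lemma~\ref{local}(iii) to $f_4$ in $O(C,\{f_1,f_2,e,f_4\})$ shows that $C\cup\{f_1,f_2,e\}$ is a circuit. Thus \ref{pair} holds.

Now assume that $O(C,F)$ contains no free basis. Then $M\not\cong U_{2,4}$ so, by duality, we may assume that $D\neq\emptyset$. By \ref{pair}, exactly one of the four parallel classes is non-trivial, say $P=P(f_4)$. Let $T=\{f_1,f_2,f_3\}$. Then $E=C\cup T\cup P$, and $C\cup T$ is a circuit by Lemma~\ref{local}(iii).

\begin{sublemma}
\label{sides}
The set $C$ is non-empty and, for each $i$ in $\{1,2,3\}$, there is an element $x_i$ of $P$ such that $(T-f_i)\cup x_i$ is a triangle of $M$.
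\end{sublemma}

The basis $C\cup(T-f_i)$ is not free, but adding $f_i$ to it gives a circuit. So, for some $x_i$ in $P$, the set $C\cup(T-f_i)\cup x_i$ is not a circuit. Consider the series classes associated with $O(C,T\cup x_i)$. By parts (ii) and (iii) of Lemma~\ref{local}, the class of $f_i$ is non-trivial and the class of $x_i$ is trivial. If another element $f_j$ of $T$ had a non-trivial class, then, by \ref{pair}, the member $C\cup\{f_i,f_j\}$ of $O(C,F)$ would be free. Hence the class of $f_i$ is $C\cup f_i$, and \ref{sides} follows from Lemma~\ref{local}(ii).

Choose $c\in C$, and let $M'=M/(C-c)$. Since $C\cup T$ is a circuit of $M$, the set $T$ is a basis of $M'$. As $M'/c=M/C$, the set $P\cup c$ is a line of $M'$ that avoids $T$, and no $x_i$ is a loop of $M'$ or is parallel to $c$. By \ref{sides}, $x_i$ is on the line of $M'$ spanned by $T-f_i$. Any two of these three lines meet in a point of $T$, so no two of $x_1$, $x_2$, and $x_3$ are equal or parallel in $M'$. Therefore $M'|\{c,x_1,x_2,x_3,f_1\}\cong U_{2,4}\oplus U_{1,1}$, a contradiction.
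\end{proof}

To apply Lemma~\ref{two}, we need free bases that are far apart.

\begin{lemma}
\label{far}
Let $M$ have no $U_{2,5}$- or $U_{3,5}$-minor. If $X$ and $Y$ are distinct free bases of $M$ with $|X-Y|\leq 2$, then every octahedron of $M$ contains $X$.
\end{lemma}

\begin{proof}
Let $I=X\cap Y$ and $J=E-(X\cup Y)$. Passing to $M^*$ and its free bases $E-X$ and $E-Y$ interchanges $I$ and $J$. Let $O(C,F)$ be an octahedron of $M$.

Suppose $|X-Y|=2$. The rank-two matroid $M/I$ has $X-I$ and $Y-I$ as free bases. So it is loopless, and the four elements of these bases are in no parallel pairs. An element of $J$ would give a fifth point, so $J=\emptyset$. Dually, $I=\emptyset$. Thus $E=F$, and the result holds.

Now let $X=I\cup x$ and $Y=I\cup y$. Suppose $J$ contains an independent pair $\{g,h\}$. As $I\cup g$ is a neighbor of $X$, it is a basis, so $(I-a)\cup\{g,h\}$ is a basis for some $a$ in $I$. In $M/(I-a)$, the bases $\{a,x\}$ and $\{a,y\}$ are free, so $a$, $x$, $y$, $g$, and $h$ are five distinct points, a contradiction. Hence no basis of $M$ contains two elements of $J$. Every two elements of $C\cup F$ lie in a common basis, so $|(C\cup F)\cap J|\leq 1$. Dually, $|(D\cup F)\cap I|\leq 1$. As $|F|=4$, it follows that $F=\{a,x,y,g\}$ for some $a\in I$ and $g\in J$, and that $C=I-a$. Thus $X=C\cup\{a,x\}$, which is in $O(C,F)$.
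\end{proof}

\begin{lemma}
\label{large}
Let $M$ be an excluded minor for $\cZ$ or for $\cR$. If $M$ has no minor in $\cS\cup\{K,K^*\}$, then $M\in\cD$.
\end{lemma}

\begin{proof}
Since $\cR\subseteq\cZ$, in both cases $M\notin\cR$ and every proper minor of $M$ is in $\cZ$. As $M$ is non-binary, Lemma~\ref{key} gives a free basis $X$. Tightening $X$ does not give a binary matroid, so some octahedron of $M$ does not contain $X$. By Lemma~\ref{key} again, $M$ has a free basis other than $X$.

Let $Y$ be any such free basis. By Lemma~\ref{far}, $|X-Y|\geq 3$. The minor $M/(X\cap Y)\ba(E-(X\cup Y))$ has $X-Y$ and $Y-X$ as complementary free bases so, by Lemma~\ref{two}, it is not in $\cZ$. It must therefore equal $M$. Hence $Y=E-X$ and $r(M)\geq 3$, and $X$ and $Y$ are the only free bases of $M$.

Because $X$ and $Y$ are not neighbors, we can tighten one and then the other to get a matroid $N$ in which both are circuit-hyperplanes. By Lemma~\ref{key}, $N$ has no octahedron, so it is binary. If $N$ were disconnected, its components would be the circuits $X$ and $Y$, giving $r(N)=2r(N)-2$. As $r(N)\geq 3$, we conclude that $N$ is connected and $M\in\cD$.
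\end{proof}

It remains to deal with $U_{2,5}$, $K$, and their duals, which belong to $\cZ$.

\begin{lemma}
\label{reduce}
Let $M$ be an excluded minor for $\cZ$ other than the six matroids named in Theorem~\ref{nb}. Then $M$ has no minor in $\cS\cup\{K,K^*\}$.
\end{lemma}

\begin{proof}
The hypothesis is self-dual and, by Lemma~\ref{small}, $M$ has none of the six matroids as a minor. In particular, every minor of $M$ with a loop is binary, so $M$ is loopless. Choose $e$ such that $M\ba e$ and $M/e$ are non-binary. Then $r(M)\geq 3$, and $M/e$ is loopless, so $e$ is in no parallel pair. If $\{u,v\}$ is a parallel pair of $M$, then it is a parallel pair of both $M\ba e$ and $M/e$, and deleting $v$ leaves both non-binary. This gives the contradiction that $M\ba v\notin\cZ$. Thus $M$ is simple.

Suppose $M$ has a $U_{2,5}$-minor. As $r(M)\geq 3$, it has a rank-three minor $M'$ with an element $c$ such that $M'/c\cong U_{2,5}$. Then $M'$ is simple and $c$ is in no triangle. Moreover, $M'$ has no four-point line, since $U_{2,4}\oplus U_{1,1}$ is excluded. So the triangles of $M'$ lie in a five-element set, and any two share exactly one element. Hence there are at most two of them, and $M'$ is $U_{3,6}$, $P_6$, or $Q_6$, a contradiction. Dually, $M$ has no $U_{3,5}$-minor. Thus $M$ has no minor in $\cS$.

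Suppose $M$ has a $K$-minor. Then it has an octahedron $O(C,\{f_1,f_2,f_3,f_4\})$ for which $P(f_2)$, $P(f_3)$, and $P(f_4)$ are non-trivial. Take $u\in P(f_4)$ and apply Lemma~\ref{local} to $O(C,\{f_1,f_2,f_3,u\})$. The series classes of $f_2$, $f_3$, and $u$ are trivial, so that of $f_1$ is $C\cup f_1$, and $\{f_2,f_3,u\}$ is a triangle of $M$. Thus $P(f_4)$ is contained in the line of $M$ through $f_2$ and $f_3$. As $M$ is simple, $P(f_4)$ spans this line. Then $f_2$ is parallel to $f_4$ in $M/C$, a contradiction. Dually, $M$ has no $K^*$-minor.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{nb} and \ref{nb2}]
By Lemmas~\ref{large} and \ref{reduce}, every excluded minor for $\cZ$ is listed in Theorem~\ref{nb}. By Lemma~\ref{small}, an excluded minor for $\cR$ has no proper minor in $\cS\cup\{K,K^*\}$. So it is in this set or, by Lemma~\ref{large}, in $\cD$. In either case, it is listed in Theorem~\ref{nb2}.

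Conversely, by Lemma~\ref{small}, a listed matroid lies outside the corresponding class, so it has a minor that is an excluded minor for that class. We have just shown that this minor is in the same list. By Lemma~\ref{small} again, it is the matroid itself.
\end{proof}

\end{document}
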